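\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\diamond}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
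\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Distributive lattices of varieties of nonassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Zhakhayev showed that, in characteristic zero, the identities of degree three of a variety of Novikov algebras decide whether its lattice of subvarieties is distributive. We find all classes of algebras defined by identities of degree three that have this property. There are exactly three obstructions: Lie algebras, mock-Lie algebras, and one nilpotent variety. In particular, either of the two Novikov identities may be dropped. For an arbitrary variety, degrees three and four decide distributivity unless all its identities of degree three hold in Lie algebras, or all hold in mock-Lie algebras. In each of those two cases, we show that no bounded degree suffices.
\end{abstract}

\maketitle

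\section{Introduction}

In this paper, an algebra is a vector space over a field $\kk$ of characteristic zero with one bilinear product. We write
\[
(x,y,z)=(xy)z-x(yz),\qquad x\cdot y=xy+yx,\qquad [x,y]=xy-yx.
\]
An algebra is \emph{pre-Lie} if it satisfies $(x,y,z)=(x,z,y)$, \emph{left commutative} if it satisfies $x(yz)=y(xz)$, and \emph{Novikov} if it satisfies both identities. A variety of algebras is \emph{distributive} if its subvarieties form a distributive lattice. We call it \emph{distributive in degree $n$} if the multilinear component of degree $n$ of its free algebra is a multiplicity free $S_n$-module. It is classical that a variety is distributive exactly when it is distributive in every degree.

In 1976, Bokut asked for a description of distributive varieties \cite[Question~1.179]{Dn}. The question has mostly been studied one class of algebras at a time, and several times the answer was that degree three alone decides. This was proved by Anan'in and Kemer for associative algebras \cite{AK}, by Martirosyan for alternative and right alternative algebras \cite{Mar1,Mar2}, by Dotsenko and Zhakhayev for Novikov algebras \cite{DZ}, and by Drensky and Zhakhayev for bicommutative algebras \cite{DrZ}. It is false for Lie algebras, where the solvable case was studied by Mishchenko \cite{Mi}. Mashurov \cite{Mas} recently reduced the question for transposed Poisson algebras to the question for Lie algebras. The setting of arbitrary algebras was considered by Rashkova \cite{Ra}; the full text of that article was not available to us, and it may contain special cases of Theorem~\ref{th:types} below.

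Our main result determines the exact range of the degree three criterion among the classes defined by identities of degree three. It involves the following varieties:
\begin{itemize}
\item the variety $\fL$ of Lie algebras,
\item the variety $\fJ$ of mock-Lie algebras, defined by $xy=yx$ and $(xy)z+(yz)x+(zx)y=0$,
\item the variety $\fE$ defined by $(xy)z+z(xy)=0$ and $[[x,y],y]=0$.
\end{itemize}

\begin{itheorem}[{Th.~\ref{th:main}}]
For a variety $\fV$ defined by identities of degree three, the following are equivalent:
\begin{enumerate}
\item every subvariety of $\fV$ that is distributive in degree three is distributive,
\item $\fV$ contains none of the varieties $\fL$, $\fJ$, $\fE$.
\end{enumerate}
\end{itheorem}

This includes the criteria of \cite{AK,DZ,DrZ,Mar1,Mar2}. It also answers Bokut's question for pre-Lie, left commutative and Zinbiel algebras (Corollary~\ref{cor:classes}). Thus each of the two Novikov identities by itself is enough for the main theorem of \cite{DZ}.

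The theorem follows from a statement about all varieties, whatever the degrees of their defining identities. Let $\fX$ be one of $\fL,\fJ,\fE$. We say that a variety is \emph{of type $\fX$} if it is distributive in degree three and all its identities of degree three hold in~$\fX$.

\begin{itheorem}[{Th.~\ref{th:types}}]
A variety that is distributive in degree three and is not of type $\fL$, $\fJ$ or $\fE$ is distributive. A variety of type $\fE$ is distributive if and only if it satisfies
\[
\alpha[x\cdot x,x\cdot y]+\beta[[x,y],x\cdot x]=0
\]
for some $(\alpha:\beta)\in\mathbb{P}^1$.
\end{itheorem}

We do not classify the distributive varieties of types $\fL$ and $\fJ$, a problem that contains Bokut's question for Lie algebras and for Jordan algebras. We do prove that for these two types there is no criterion of the above kind, in any degree.

\begin{itheorem}[{Th.~\ref{th:unbounded}}]
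Let $\fX$ be $\fL$ or $\fJ$. For each $N\ge4$, there is a variety of type $\fX$ that is distributive in every degree other than $N$, but not in degree $N$. Moreover, there is a distributive variety of type $\fX$ that is not contained in any finitely based distributive variety.
\end{itheorem}

The proofs in \cite{DZ,DrZ} compute the multilinear components for all values of the parameters in the identities. We mostly avoid this. In the principal case, we expand left-normed products in a Young basis, which attaches a vector of $\kk^2$ to each edge of the Young graph, and we bound the multiplicities by looking at pairs of consecutive edges. No computer calculations are used.

Section~\ref{sec:rec} collects the background. The first two theorems are proved in Section~\ref{sec:three}, and the third one in Section~\ref{sec:unbounded}. The appendices contain the proofs of two technical lemmas and the construction of a mock-Lie algebra.

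\section{Recollections}\label{sec:rec}

For a variety $\fM$, we denote by $F=\bigoplus_{n\ge1}F_n$ its free algebra on a vector space $U$ with basis $x_1,x_2,\ldots$, by $\Ann F$ the two-sided annihilator of $F$, and by $\calO(n)\subset F_n$ the space of elements multilinear in $x_1,\ldots,x_n$. By Schur--Weyl duality, the $S_n$-module $\calO(n)$ and the $GL(U)$-module $F_n$ have the same multiplicities. We write $V_\lambda$ for the irreducible module of either group that corresponds to a partition $\lambda$.

\begin{proposition}[{\cite{Ar}, see also \cite[Prop.~2.3]{DZ}}]\label{prop:crit}
The variety $\fM$ is distributive if and only if all the modules $\calO(n)$ are multiplicity free.
\end{proposition}

For the variety of all algebras, $\calO(3)\cong V_3^2\oplus V_{2,1}^4\oplus V_{1,1,1}^2$, and the elements
\begin{gather*}
g_1=(xx)y-(xy)x,\qquad g_2=(xy)x-(yx)x,\\
g_3=x(xy)-x(yx),\qquad g_4=x(yx)-y(xx)
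\end{gather*}
form a basis of the highest weight vectors of weight $(2,1)$. Hence $\fM$ is distributive in degree three precisely when its identities include
\begin{itemize}
\item a nonzero linear combination of $(xx)x$ and $x(xx)$,
\item three linearly independent combinations of $g_1,g_2,g_3,g_4$,
\item a nonzero linear combination of the skew-symmetrizations of $(xy)z$ and $x(yz)$.
\end{itemize}

We shall work with the operations $x\cdot y$ and $[x,y]$, following the polarization method of~\cite{MR}. Any pair consisting of a commutative and an anticommutative operation arises in this way from a unique product. The next fact is standard.

\begin{lemma}\label{lm:assoc}
Let $*$ be a bilinear operation. If $x*y$ and $(x*y)*z$ are symmetric in all their arguments, then $*$ is associative. If both are skew-symmetric, then all products of four elements vanish. Hence the products of $k$ elements of a subspace $G$ span a quotient of $\Sym^kG$ in the first case, and of $\Lambda^kG$ in the second.
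\end{lemma}

\begin{proof}
In the first case, $(x*y)*z=(y*z)*x=x*(y*z)$. In the second case, $((x*y)*z)*t=(z*t)*(x*y)$. The left-hand side is skew-symmetric in all four arguments, so exchanging the pairs $(x,y)$ and $(z,t)$ preserves it. The same exchange reverses the sign of the right-hand side, so both sides vanish.
\end{proof}

We write $\nu\to\mu$ if the diagram $\mu$ is obtained from $\nu$ by adding a box. For each such pair, we fix an embedding $\iota_{\nu\mu}\colon V_\nu\to V_\mu$ of $S_{|\nu|}$-modules. A standard tableau $\tau$ of shape $\lambda$ is a chain $\tau^1\to\cdots\to\tau^n=\lambda$ with $\tau^1=(1)$. Let $\xi_\tau\in V_\lambda$ be the image of $1\in\kk=V_1$ under the corresponding composite of embeddings, and let $t_i=(i,i+1)$. We need the following part of Young's seminormal form; see, for instance, \cite{OV}.

\begin{proposition}\label{prop:young}
The vectors $\xi_\tau$ form a basis of $V_\lambda$. If $i$ and $i+1$ are in the same row of $\tau$, then $t_i\xi_\tau=\xi_\tau$, and if they are in the same column, then $t_i\xi_\tau=-\xi_\tau$. Otherwise, exchanging them gives a standard tableau $\tau'$, and $t_i\xi_\tau=\alpha\xi_\tau+\beta\xi_{\tau'}$ with $\beta\ne0$. Any two standard tableaux of shape $\lambda$ are connected by a sequence of such exchanges.
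\end{proposition}

We also use the Pieri rules and two classical decompositions \cite[Sec.~I.5, Examples 4 and~9]{Mac}. First, $\Sym(U\oplus\Lambda^2U)$ contains each $V_\lambda$ exactly once. Second, $\Lambda^2(\Sym^2U)\cong V_{3,1}$ and $\Lambda^3(\Sym^2U)\cong V_{4,1,1}\oplus V_{3,3}$.

\section{Identities of degree three and distributivity}\label{sec:three}

In this section, $\fM$ is a variety that is distributive in degree three. We first describe its identities of degree three by four vectors $s,a,p,q$ in the plane. We then consider separately the case where $p$ and $q$ are both nonzero and the case where one of them vanishes.

\subsection{Encoding the identities by four vectors}

Let $E=\kk^2$, with the standard basis $e_1,e_2$. For $v=(v_1,v_2)\in E$, put $\sigma v=(v_1,-v_2)$. We write $v\parallel v'$ if the nonzero vectors $v,v'$ are proportional. Note that $\sigma v\parallel v$ if and only if $v_1v_2=0$. We combine the two operations into
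\[
m(x,y)=e_1\otimes(x\cdot y)+e_2\otimes[x,y]\in E\otimes F,
\]
so that $m(y,x)=\sigma m(x,y)$. For $X\in F$, we abbreviate $v\otimes X$ to $vX$.

Choose nonzero elements $\sS$, $\sA$, $\sT$ in the summands $V_3$, $V_{1,1,1}$, $V_{2,1}$ of $\calO(3)$ respectively, with $\sT(x;y,z)$ symmetric in $y,z$. If a summand is absent, we take the corresponding element to be zero. When the three arguments are understood, we write $\sT_x$ for $\sT(x;y,z)$; then $\sT_x+\sT_y+\sT_z=0$. The elements of $\calO(3)$ symmetric in $x,y$ are spanned by $\sS$ and $\sT_z$, and those skew-symmetric in $x,y$ are spanned by $\sA$ and $\sT_x-\sT_y$. Therefore $\fM$ satisfies the identities
\begin{equation}\label{eq:normal}
m(x\cdot y,z)=s\,\sS+p\,\sT_z,\qquad m([x,y],z)=a\,\sA+q\,(\sT_x-\sT_y)
\end{equation}
for some $s,a,p,q\in E$. We agree to take $s=e_1$ if $\sS=0$, $a=e_1$ if $\sA=0$, and $p=q=e_1$ if $\sT=0$. The coordinates of the left-hand sides generate $\calO(3)$, so in all cases
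\[
s\ne0,\qquad a\ne0,\qquad (p,q)\ne(0,0).
\]

\begin{lemma}\label{lm:types}
If $p=0$ and $q\parallel e_2$, then $\fM$ is of type $\fL$. If $q=0$ and $p\parallel e_1$, then $\fM$ is of type~$\fJ$.
\end{lemma}

\begin{proof}
In both cases $\sT\ne0$, so $\calO(3)/\langle\sS,\sA\rangle\cong V_{2,1}$. In the first case, the Jacobi identity holds in this quotient, and all products involving the dot vanish in it. It is therefore a quotient of the multilinear degree three component of the free Lie algebra. That component is $V_{2,1}$, so the two coincide. For the second case, exchange the dot and the bracket.
\end{proof}

We say that $u\in F$ has \emph{direction} $v\ne0$ if $m(u,t)\in v\otimes F$ for all $t\in F$. In that case $m(t,u)\in\sigma v\otimes F$. An element with two non-proportional directions lies in $\Ann F$.

\subsection{The case where $p$ and $q$ are nonzero}

Our goal here is the following result.

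\begin{theorem}\label{th:both}
If $p\ne0$ and $q\ne0$, then $\fM$ is distributive.
\end{theorem}

We assume $p,q\ne0$ throughout this subsection. For arguments $u,z,t$, put $\sP=\frac12(\sT_z+\sT_t)$ and $\sQ=\frac12(\sT_t-\sT_z)$, and evaluate $\sS$ and $\sA$ at $(u,z,t)$. Then $\sS,\sP$ are symmetric in $z,t$, while $\sA,\sQ$ are skew-symmetric, and \eqref{eq:normal} gives
\begin{equation}\label{eq:four}
\begin{aligned}
m(u\cdot z,t)&=s\,\sS+p\,(\sP+\sQ), &\qquad m(z\cdot t,u)&=s\,\sS-2p\,\sP,\\
m([u,z],t)&=a\,\sA+q\,(\sQ-3\sP), & m([z,t],u)&=a\,\sA-2q\,\sQ.
\end{aligned}
\end{equation}
When $m$ is iterated, the new factor $E$ is placed to the right of the previous ones. With this convention, $M(u,z,t)=m(m(u,z),t)\in E\otimes E\otimes F$ is given by
\begin{equation}\label{eq:M}
M(u,z,t)=(e_1\otimes s)\,\sS+w_+\sP+(e_2\otimes a)\,\sA+w_-\sQ,
\end{equation}
where $w_+=e_1\otimes p-3e_2\otimes q$ and $w_-=e_1\otimes p+e_2\otimes q$. Hence $M(u,z,t)\pm M(u,t,z)$ lies in $W_\pm\otimes F$, where
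\[
W_+=\langle e_1\otimes s,\,w_+\rangle,\qquad W_-=\langle e_2\otimes a,\,w_-\rangle.
\]
Since $p,q\ne0$, both spaces are two-dimensional, and neither of them has the form $v\otimes E$.

Define $\Gamma_n\in E^{\otimes(n-1)}\otimes\calO(n)$ by $\Gamma_1=x_1$ and $\Gamma_n=m(\Gamma_{n-1},x_n)$.

\begin{lemma}\label{lm:combs}
The coordinates of $\Gamma_n$ generate the $S_n$-module $\calO(n)$.
\end{lemma}

\begin{proof}
As $\dim W_\pm=2$, Equation \eqref{eq:M} expresses $\sS,\sP,\sA,\sQ$ through the coordinates of $M(u,z,t)$ and $M(u,t,z)$. By \eqref{eq:four}, the operators of multiplication by $z\cdot t$ and by $[z,t]$ are then linear combinations of composites of multiplications by $z$ and by $t$. By induction, each monomial is a linear combination of left-normed ones.
\end{proof}

Two positions of the four vectors require a separate argument.

\begin{lemma}\label{lm:parallel}
If $s,a,p,q$ are all proportional to $e_1$, or all proportional to $e_2$, then $\fM$ is distributive.
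\end{lemma}

\begin{proof}
After rescaling $\sS$ and $\sA$, we have $s=a=e_j$, $p=\kappa e_j$, $q=\kappa'e_j$ with $\kappa\kappa'\ne0$. Let $u\in F^2$. If $j=1$, then $[u,z]=0$, and \eqref{eq:four} gives $\sP=0$, $\sA=-\kappa'\sQ$ and
\[
(u\cdot z)\cdot t=\sS+\kappa\sQ,\qquad (z\cdot t)\cdot u=\sS,\qquad [z,t]\cdot u=-3\kappa'\sQ.
\]
In this case, put $\eps=1$ and $z*t=z\cdot t-\frac{\kappa}{3\kappa'}[z,t]$. If $j=2$, then $u\cdot z=0$, and \eqref{eq:four} gives $\sQ=0$, $\sS=-\kappa\sP$ and
\[
[[u,z],t]=\sA-3\kappa'\sP,\qquad [[z,t],u]=\sA,\qquad [z\cdot t,u]=-3\kappa\sP.
\]
In this case, put $\eps=-1$ and $z*t=[z,t]+\frac{\kappa'}{\kappa}z\cdot t$. In both cases, for all $u\in F^2$,
\[
u*z=\eps\,z*u,\qquad (u*z)*t=\eps\,u*(z*t).
\]
Denote left-normed $*$-products by braces. These identities give $\{x_1x_2x_3x_4\}=\eps\{x_3x_4x_1x_2\}$ and
\[
\{uxyz\}=u*((x*y)*z)=\eps\,u*(z*(x*y))=\eps\{uzxy\}.
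\]
By Lemma~\ref{lm:combs}, the monomial $\{x_1\cdots x_n\}$ generates $\calO(n)$. For $n\ge4$, it is preserved up to sign by $(13)(24)$ and by the cycles $(i,i+1,i+2)$ with $3\le i\le n-2$. For $n\ge5$ these permutations generate the alternating group, which has no nontrivial homomorphisms to $\{\pm1\}$. Thus $\calO(n)$ is a quotient of $V_n\oplus V_{1^n}$.

For $n=4$, the element $\sT(x_1;x_2,x_3)*x_4$ generates a quotient of $V_{3,1}\oplus V_{2,2}\oplus V_{2,1,1}$. Modulo this submodule, $\{x_1x_2x_3x_4\}$ is invariant under $(123)$, which together with $(13)(24)$ generates the alternating group. So what remains of $\calO(4)$ is a quotient of $V_4\oplus V_{1^4}$.
\end{proof}

For the rest of this subsection, we assume that we are not in the situation of Lemma~\ref{lm:parallel}. Let $W^1_\pm\subset W_\pm$ be the smallest subspaces such that $M(u,z,t)\pm M(u,t,z)\in W^1_\pm\otimes F$ for all $u\in F\cdot F$ and $z,t\in F$. Define $W^2_\pm$ in the same way, with $u\in[F,F]$.

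\begin{lemma}\label{lm:decomposable}
For $j=1,2$, the space $W^j_+\cap W^j_-$ contains no nonzero tensor of the form $v\otimes v'$.
\end{lemma}

The proof is a case analysis, given in Appendix~\ref{app:decomposable}.

Now let $n\ge4$, and suppose that $\calO(k)$ is multiplicity free for all $k<n$. For each partition $\mu$ of $k<n$, choose a map $f_\mu$, possibly zero, that spans $\Hom_{S_k}(\calO(k),V_\mu)$, with $f_{(1)}(x_1)=1$. Let $f\colon\calO(k)\to V_\mu$ be a homomorphism, where $2\le k\le n$. The map $w\mapsto f(m(w,x_k))$ from $\calO(k-1)$ to $E\otimes V_\mu$ is $S_{k-1}$-equivariant. By the branching rule,
\[
f(m(w,x_k))=\sum_{\nu\to\mu}\eta_\nu(f)\otimes\iota_{\nu\mu}f_\nu(w)
\]
for vectors $\eta_\nu(f)\in E$ that depend linearly on $f$; we put $\eta_\nu(f)=0$ if $f_\nu=0$. For $k<n$, we attach the vector $\eta_{\nu,\mu}=\eta_\nu(f_\mu)$ to the edge $\nu\to\mu$. Iterating the formula, we obtain
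\begin{equation}\label{eq:paths}
f(\Gamma_k)=\sum_\tau\gamma_\tau(f)\otimes\xi_\tau,\qquad
\gamma_\tau(f)=\eta_{\tau^1,\tau^2}\otimes\cdots\otimes\eta_{\tau^{k-2},\tau^{k-1}}\otimes\eta_{\tau^{k-1}}(f),
\end{equation}
where $\tau$ runs over the standard tableaux of shape $\mu$. If $\sT\ne0$, comparing this with \eqref{eq:normal} for $f=f_{(2,1)}$ shows that
\begin{equation}\label{eq:start}
\eta_{(1),(2)}\otimes\eta_{(2),(2,1)}\in\kk^\times(e_1\otimes p),\qquad
\eta_{(1),(1,1)}\otimes\eta_{(1,1),(2,1)}\in\kk^\times(e_2\otimes q).
\end{equation}

\begin{lemma}\label{lm:flip}
If $f\colon\calO(n)\to V_\lambda$ is a nonzero homomorphism, then $\gamma_\tau(f)\ne0$ for every standard tableau $\tau$ of shape $\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:combs}, at least one $\gamma_\tau=\gamma_\tau(f)$ is nonzero. By Proposition~\ref{prop:young}, it is enough to exclude the possibility that $\gamma_\tau\ne0$ and $\gamma_{\tau'}=0$, where $\tau'$ is obtained from $\tau$ by exchanging $i$ and $i+1$. Necessarily $i\ge2$. If $i=2$, then $\tau^3=(2,1)$, so $\sT\ne0$. The tensors $\gamma_\tau$ and $\gamma_{\tau'}$ then differ only in their first two factors, which are nonzero by \eqref{eq:start}.

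Let $i\ge3$. We have $\Gamma_{i-1}\in E^{\otimes(i-3)}\otimes(e_1\otimes F\cdot F+e_2\otimes[F,F])$ and $\Gamma_{i+1}=M(\Gamma_{i-1},x_i,x_{i+1})$. Therefore $(1\pm t_i)\Gamma_n\in Z_\pm\otimes\calO(n)$, where
\[
Z_\pm=E^{\otimes(i-3)}\otimes(e_1\otimes W^1_\pm+e_2\otimes W^2_\pm)\otimes E^{\otimes(n-1-i)}.
\]
Since $\gamma_{\tau'}=0$, the coefficient of $\xi_{\tau'}$ in $(1\pm t_i)f(\Gamma_n)$ is $\pm\beta\gamma_\tau$ with $\beta\ne0$. Hence $\gamma_\tau\in Z_+\cap Z_-$. Let $v,v',v''$ be the factors of $\gamma_\tau$ in positions $i-2,i-1,i$, and choose $j$ with $v_j\ne0$. Then $v'\otimes v''\in W^j_+\cap W^j_-$, contrary to Lemma~\ref{lm:decomposable}.
\end{proof}

\begin{lemma}\label{lm:staircase}
If $n\ge5$, then at least one of the vectors $\eta_{(2,1),(2,2)}$ and $\eta_{(2,1),(3,1)}$ is zero.
\end{lemma}

This is a calculation in degree four, given in Appendix~\ref{app:staircase}.

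\begin{proof}[Proof of Theorem~\ref{th:both}]
Suppose that $n\ge4$ is the least degree in which some $V_\lambda$ has multiplicity at least two.

If $\lambda$ is a staircase $(k,k-1,\ldots,1)$, then $k\ge3$, and $\lambda$ contains both $(2,2)$ and $(3,1)$. So each of the edges $(2,1)\to(2,2)$ and $(2,1)\to(3,1)$ lies on a standard tableau of shape $\lambda$, and Lemmas~\ref{lm:flip} and~\ref{lm:staircase} contradict each other.

If $\lambda$ is not a staircase, there is a standard tableau $\tau=(\cdots\to\nu\to\mu\to\lambda)$ with $n-1$ and $n$ in the same row or in the same column. Then $t_{n-1}\xi_\tau=\pm\xi_\tau$, and the coefficient of $\xi_\tau$ in $(1\pm t_{n-1})f(\Gamma_n)$ is $2\gamma_\tau(f)$. By Lemma~\ref{lm:flip}, for every nonzero homomorphism $f\colon\calO(n)\to V_\lambda$ we have
\[
0\ne\eta_{\nu,\mu}\otimes\eta_\mu(f)\in W_\pm.
\]
Thus the linear map $f\mapsto\eta_\mu(f)$ is injective, and so its image is all of $E$. It follows that $W_\pm=\eta_{\nu,\mu}\otimes E$, which we have seen to be impossible.
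\end{proof}

\subsection{The case where $p$ or $q$ vanishes}\label{sec:one}

\begin{theorem}\label{th:one}
If $p=0$ and $q_1\ne0$, then $\fM$ is distributive. The same is true if $q=0$ and $p_2\ne0$, provided that $s,a,p$ are not all proportional to $e_2$.
\end{theorem}

We prove the two statements together, using the following notation.
\begin{itemize}
\item If $q=0$, put $\eps=1$, $x\circ y=x\cdot y$, $x\di y=[x,y]$, $\Sigma^k=\Sym^kU$, and $\overline\Sigma^k=\Lambda^kU$.
\item If $p=0$, put $\eps=-1$, $x\circ y=[x,y]$, $x\di y=x\cdot y$, $\Sigma^k=\Lambda^kU$, and $\overline\Sigma^k=\Sym^kU$. In this case we also interchange the two coordinates of $E$ and transpose all Young diagrams.
\end{itemize}
An expression is called \emph{$\eps$-symmetric} in some variables if each transposition of them multiplies it by $\eps$. Now $m(x,y)=e_1\otimes(x\circ y)+e_2\otimes(x\di y)$ and $m(y,x)=\eps\sigma m(x,y)$, and \eqref{eq:normal} becomes
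\begin{equation}\label{eq:normal2}
m(x\di y,z)=b\,\sB(x,y,z),\qquad m(x\circ y,z)=c\,\sC(x,y,z)+v\,\sD(x,y,z).
\end{equation}
Here $(b,c,v)$ is $(a,s,p)$ for $\eps=1$ and $(s,a,q)$ for $\eps=-1$, and our hypothesis reads $v_2\ne0$. The polynomial $\sC$ is $\eps$-symmetric, $\sB$ is $(-\eps)$-symmetric, and the cyclic sum of $\sD$ is zero. In particular,
\begin{equation}\label{eq:cyclic}
m(x\circ y,z)+m(y\circ z,x)+m(z\circ x,y)=3c\,\sC(x,y,z).
\end{equation}

\begin{lemma}\label{lm:mixed}
If $b_1\ne0$, then all values of $\sB$ have direction $v$. If $b,c,v$ are not all proportional to $e_2$, then
\begin{equation}\label{eq:mixed}
(F\circ F)\di F\subset\Ann F,\qquad m(F\di F,F\circ F)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y,z,t$ be distinct free generators, and put $u=z\di t$. Modulo $v\otimes F$, we have
\[
b_1\,m(\sB(z,t,x),y)=m(u\circ x,y)\equiv c\,\sC(u,x,y)\equiv m(x\circ y,u).
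\]
This class is $(-\eps)$-symmetric in $t,x$ and $\eps$-symmetric in $x,y$. The two transpositions are conjugate in the group they generate, so the class is zero. This proves the first claim, and shows that $m(x\circ y,u)\in v\otimes F$.

Put $X=\sB(x\circ y,z,t)$. Both $m((x\circ y)\di z,t)$ and $m(u,x\circ y)$ equal $bX$, so we must show that $X=0$. Suppose that $X\ne0$. Since $m(x\circ y,u)=\eps(\sigma b)X$, we have $\sigma b\parallel v$, and in particular $b_2\ne0$. Hence the values of $\sB$ lie in $F\di F$, and so have direction $b$. If $b_1\ne0$, they also have direction $v$, which is then not proportional to $b$. Whether or not $b_1=0$, it follows that $u\circ x=b_1\sB(z,t,x)$ lies in $\Ann F$, and so does $y\circ u$.

Now \eqref{eq:cyclic} gives $m(x\circ y,u)\in c\otimes F$, so $c\parallel\sigma b\parallel v$. Thus all elements of $F\circ F$ have direction $v$. By hypothesis $v_1\ne0$, so $b$ is not proportional to $v$. The element $(x\circ y)\di z=\frac{v_2}{v_1}(x\circ y)\circ z$ has both directions $b$ and $v$, and so lies in $\Ann F$. Therefore $X=0$, a contradiction.
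\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Suppose first that $b,c,v$ are all proportional to $e_2$. By hypothesis, $\eps=-1$. Then $[F^2,F]=0$, and the dot is associative by Lemma~\ref{lm:assoc}. So $F$ is a quotient of the augmentation ideal of $\Sym(U\oplus\Lambda^2U)$, which is multiplicity free.

We may now use \eqref{eq:mixed}. Let $L$ be the span of all $\circ$-monomials in elements of $U$, including $U$ itself, and let $K=\sum_{i+j\ge3}L_i\di L_j$; subscripts denote degrees. Then $K\subset\Ann F$. We claim that
\begin{itemize}
\item[(a)] for every $k$, the image of $L_k$ in $F/\Ann F$ is a quotient of $\Sigma^k$,
\item[(b)] for $n\ge4$, the module $L_n+K_n$ is multiplicity free, and its diagrams have at most two rows.
\end{itemize}

Suppose that $c_2\ne0$. By \eqref{eq:cyclic} and \eqref{eq:mixed}, the values of $\sC$ lie in $\Ann F$. Since $v_2\ne0$, so do the values of $\sD$, and hence $(F\circ F)\circ F\subset\Ann F$. This proves (a) and shows that $L_n+K_n=0$ for $n\ge5$. The space $L_4+K_4$ is spanned by the coordinates of $m(x\circ y,z\circ t)$ with $x,y,z,t\in U$. By \eqref{eq:cyclic}, this element equals $3c\,\sC(x,y,z\circ t)$. So $L_4+K_4$ is a quotient of $\Sigma^2\otimes\Sigma^2\cong V_4\oplus V_{3,1}\oplus V_{2,2}$, which proves (b).

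Suppose that $c_2=0$, so that $(x\circ y)\di z=v_2\sD(x,y,z)$. Then $\sD(L,L,L)\subset K$, and Lemma~\ref{lm:assoc} applies to the operation $\circ$ on $(L+K)/K$. Hence $(L_k+K_k)/K_k$ is a quotient of $\Sigma^k$, which proves (a). We also have
\[
(x\circ y)\di z+(y\circ z)\di x+(z\circ x)\di y=0.
\]
By induction on $j$, this identity gives $L_{n-j}\di L_j\subset L_{n-1}\di U$. So $K_n$ is a quotient of $\Sigma^{n-1}\otimes U\cong V_n\oplus V_{n-1,1}$, and it remains to check that $V_n$ does not occur twice in $L_n+K_n$. If $\eps=-1$, then $L_n\subset K_n$ for $n\ge4$ by Lemma~\ref{lm:assoc}. If $\eps=1$, the $\circ$-powers of $x\in U$ are well defined modulo $K$, and we put $h_j=x^{n-j}\di x^j$. The last identity gives $h_{j+1}=h_j+h_1$, so $-h_1=h_{n-1}=(n-1)h_1$. Thus $h_1=0$, and $V_n$ does not occur in $K_n$. This proves (b).

It is now enough to show that, for $n\ge4$, the module $F_n/(L_n+K_n)$ is multiplicity free and its diagrams have at least three rows.

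Suppose that $b_1=0$, so that $(F\di F)\circ F=0$. Let $R$ be the span of all $\di$-monomials in elements of $U$. By \eqref{eq:mixed}, the space $L+K+R$ is closed under both operations, and hence equals $F$. By Lemma~\ref{lm:assoc}, $R_n$ is a quotient of $\overline\Sigma^n\cong V_{1^n}$, as required.

Suppose that $b_1\ne0$. Put $H=\sB(U,U,U)$ and $N=H\di(L+H)$. Then $H\subset F\circ F$, so \eqref{eq:mixed} gives $N\subset\Ann F$ and $m(U\di U,H+L_k)=0$ for $k\ge2$. The elements of $H$ have direction $v$, and $v_2\ne0$, so $H\circ(L+H)\subset N$. Finally, for $x,y,z,t\in U$, the coordinates of $m(x\di y,z)$ lie in $H$, and those of
\[
m(x\di y,z\di t)=b\,\sB(z\di t,x,y)=m((z\di t)\di x,y)
\]
lie in $N$. Therefore $L+K+U\di U+H+N$ is closed under both operations, and equals $F$. By (a), the degree $n$ part of $H\di L$ is a quotient of
\[
\overline\Sigma^3\otimes\Sigma^{n-3}\cong V_{n-2,1,1}\oplus V_{n-3,1,1,1},
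\]
and $H\di H$ is a quotient of
\[
\overline\Sigma^3\otimes\overline\Sigma^3\cong V_{2,2,2}\oplus V_{2,2,1,1}\oplus V_{2,1^4}\oplus V_{1^6}.
\]
These diagrams are pairwise distinct, and each has at least three rows.
\end{proof}

\subsection{The three obstructions}

\begin{proposition}\label{prop:obstructions}
The varieties $\fL$, $\fJ$, $\fE$ are distributive in degree three, but not distributive. For the variety $\fE$, we have $\calO(n)=0$ for $n\ge7$, and
\begin{align*}
\calO(3)&\cong V_3\oplus V_{2,1}\oplus V_{1,1,1}, & \calO(4)&\cong V_{3,1}^2\oplus V_{2,1,1},\\
\calO(5)&\cong V_{4,1}\oplus V_{3,2}\oplus V_{3,1,1}, & \calO(6)&\cong V_{4,1,1}\oplus V_{3,3}.
\end{align*}
The two copies of $V_{3,1}$ have highest weight vectors $[x\cdot x,x\cdot y]$ and $[[x,y],x\cdot x]$.
\end{proposition}

\begin{proof}
For $\fL$ and $\fJ$, we have $\calO(3)\cong V_{2,1}$. For $\fL$, the dimension of $\calO(6)$ is $120$, while the dimensions of the irreducible $S_6$-modules add up to $76$. The variety $\fJ$ is treated in Appendix~\ref{app:mock}.

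The identities of $\fE$ say that $F^2\cdot F=0$ and that $[[x,y],z]$ is skew-symmetric. Put $G=U\oplus\Sym^2U$. By Lemma~\ref{lm:assoc}, $F$ is a quotient of the module $G\oplus\Lambda^2G\oplus\Lambda^3G$. Conversely, let us define two operations on this module. The dot product of $x,y\in U$ is their product in $\Sym^2U$. For $g,g',g''\in G$, we put
\[
[g,g']=g\wedge g',\qquad [g\wedge g',g'']=-[g'',g\wedge g']=g\wedge g'\wedge g''.
\]
All other products are zero. The resulting algebra lies in $\fE$ and is generated by $U$, so it is isomorphic to $F$. Its components of degrees $3,4,5,6$ are
\begin{gather*}
(U\otimes\Sym^2U)\oplus\Lambda^3U,\qquad \Lambda^2(\Sym^2U)\oplus(\Lambda^2U\otimes\Sym^2U),\\
U\otimes\Lambda^2(\Sym^2U),\qquad \Lambda^3(\Sym^2U),
\end{gather*}
and all the claims about $\fE$ follow.
\end{proof}

\subsection{The main theorem}

We can now put the cases together.

\begin{theorem}\label{th:types}
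A variety that is distributive in degree three and is not of type $\fL$, $\fJ$ or $\fE$ is distributive. A variety of type $\fE$ is distributive if and only if it satisfies
\[
\alpha[x\cdot x,x\cdot y]+\beta[[x,y],x\cdot x]=0
\]
for some $(\alpha:\beta)\in\mathbb{P}^1$.
\end{theorem}

\begin{proof}
Let $\fM$ be distributive in degree three, and not of type $\fL$ or $\fJ$. By Lemma~\ref{lm:types} and Theorems~\ref{th:both} and~\ref{th:one}, it is distributive unless $q=0$ and $s,a,p$ are all proportional to $e_2$. In that case, \eqref{eq:normal} gives $\fM\subset\fE$. Moreover, $\sS,\sA,\sT$ are nonzero by our conventions, so $\dim\calO(3)=4$. By Proposition~\ref{prop:obstructions}, $\fM$ and $\fE$ have the same identities of degree three, so $\fM$ is of type $\fE$.

Now let $\fM$ be any variety of type $\fE$. Its component $\calO(3)$ has dimension at most four and maps onto the corresponding component of $\fE$. This map is therefore an isomorphism, and $\fM\subset\fE$. By Proposition~\ref{prop:obstructions}, the only module that can occur twice is $V_{3,1}$. It occurs at most once exactly when the two highest weight vectors are linearly dependent.
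\end{proof}

\begin{theorem}\label{th:main}
For a variety $\fV$ defined by identities of degree three, the following are equivalent:
\begin{enumerate}
\item every subvariety of $\fV$ that is distributive in degree three is distributive,
\item $\fV$ contains none of the varieties $\fL$, $\fJ$, $\fE$.
\end{enumerate}
In particular, $\fV$ itself is distributive if and only if it is distributive in degree three and satisfies~(2).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:obstructions}, (1) implies (2). If a subvariety of $\fV$ is of type $\fX$, then the defining identities of $\fV$ hold in $\fX$, so $\fX\subset\fV$. Hence (2) implies (1) by Theorem~\ref{th:types}.
\end{proof}

\begin{corollary}\label{cor:classes}
Suppose that a variety satisfies an identity $\sum_i\alpha_ig_i=0$ with
\[
(\alpha_1-2\alpha_2+2\alpha_3-\alpha_4)(\alpha_1-\alpha_4)(\alpha_1+\alpha_4)\ne0.
\]
Then it is distributive if and only if it is distributive in degree three. This applies to all varieties of pre-Lie, left commutative, right alternative, or Zinbiel algebras.
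\end{corollary}

\begin{proof}
In the free algebras of $\fL$, $\fJ$ and $\fE$, the quadruple $(g_1,g_2,g_3,g_4)$ equals $g_1$ times
\[
(1,-2,2,-1),\qquad (1,0,0,-1),\qquad (1,0,0,1)
\]
respectively. In each case $g_1\ne0$, since $V_{2,1}$ occurs. So the identity fails in all three varieties, and Theorem~\ref{th:main} applies. Pre-Lie algebras satisfy $g_1-g_3=0$, left commutative algebras satisfy $g_4=0$, and right alternative algebras satisfy $g_1+2g_2-g_3-2g_4=0$. The Zinbiel identity $(xy)z=x(yz+zy)$ implies $g_1=0$.
\end{proof}

In pre-Lie algebras and in left commutative algebras, the skew-symmetric identity required in Section~\ref{sec:rec} holds automatically. So a variety of pre-Lie algebras is distributive if and only if its identities include a nonzero combination of $(xx)x$ and $x(xx)$, and two linearly independent combinations of $g_2,g_3,g_4$. For left commutative algebras, the same holds with $g_1,g_2,g_3$. Novikov algebras are pre-Lie and satisfy $g_4=0$, and in them $g_2=(x,x,y)-(y,x,x)$ and $g_3=x(xy)-y(xx)$. This recovers the two identities of \cite{DZ}.

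\section{Failure of distributivity in arbitrarily high degree}\label{sec:unbounded}

We use the notation $\circ$, $\di$, $\Sigma^k$, $\overline\Sigma^k$ of Section~\ref{sec:one} for either value of $\eps$, and we again transpose all diagrams if $\eps=-1$. Products without brackets are left-normed. Put
\begin{gather*}
X_n=(x_1\circ x_2)\di x_3\di\cdots\di x_n,\qquad Y_n=x_1\di x_2\di\cdots\di x_n,\\
J(x,y,z)=x\di y\di z+y\di z\di x+z\di x\di y.
\end{gather*}
Let $\fD$ be the variety defined by the identities
\begin{equation}\label{eq:D}
u\circ z=0,\qquad u\di u'=0,\qquad J(x,y,z)\di t=0,
\end{equation}
where $u,u'$ are arbitrary products of two elements, together with the identities
\begin{equation}\label{eq:Dn}
t_{n-1}X_n=\eps X_n\qquad(n\ge3).
\end{equation}
For $N\ge4$, let $\fD_N$ be defined by the same identities, with \eqref{eq:Dn} omitted for $n=N$.

\begin{proposition}\label{prop:upper}
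The variety $\fD$ is distributive, and $\fD_N$ is distributive in every degree $n\ne N$.
\end{proposition}

\begin{proof}
Let $n\ge3$. By \eqref{eq:D}, the module $\calO(n)$ is generated by $X_n$ and $Y_n$. For $u\in F^2$, we have
\begin{equation}\label{eq:J}
J(u,y,z)=u\di y\di z-\eps\,u\di z\di y,
\end{equation}
so $X_n$ and $Y_n$ are $\eps$-symmetric in $x_3,\ldots,x_{n-1}$. By the case $n=3$ of \eqref{eq:Dn}, the element $X_n$ is $\eps$-symmetric in $x_1,\ldots,x_{n-1}$. If \eqref{eq:Dn} is imposed in degree $n$, then $X_n$ generates a quotient of $V_n$.

The element $Y_3$ generates a quotient of $V_{2,1}\oplus V_{1,1,1}$. For $n\ge4$, the $S_{n-1}$-module generated by $Y_n$ is a quotient of $\overline\Sigma^2\otimes\Sigma^{n-3}\cong V_{n-2,1}\oplus V_{n-3,1,1}$. In the latter module, the cyclic sum of the generator over $x_1,x_2,x_3$ is nonzero and $(-\eps)$-symmetric in those variables, so it generates $V_{n-3,1,1}$. This cyclic sum vanishes for $Y_n$. Hence the $S_n$-module generated by $Y_n$ is a quotient of the module induced from $V_{n-2,1}$, which is $V_{n-1,1}\oplus V_{n-2,2}\oplus V_{n-2,1,1}$.
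\end{proof}

\begin{proposition}\label{prop:lower}
For the variety $\fD_N$, the module $V_{N-1,1}$ occurs in $\calO(N)$ at least twice. The varieties $\fD_N$ and $\fD$ are of type $\fL$ if $\eps=1$, and of type $\fJ$ if $\eps=-1$.
\end{proposition}

\begin{proof}
Let $\Sigma=\bigoplus_{k\ge0}\Sigma^k$ be the symmetric or the exterior algebra of $U$, according to the value of $\eps$. Take two new symbols $f,g$, and put
\[
R=U\oplus\kk f\oplus I,\qquad I=\Sigma^2\oplus\cdots\oplus\Sigma^{N-1}\oplus\Sigma^{N-1}f\oplus g\Sigma.
\]
For $z,z'\in U$, define
\begin{align*}
z\circ z'&=zz'\in\Sigma^2, & \omega\di z&=\omega z\quad(\omega\in\Sigma^k,\ 2\le k\le N-2),\\
(g\omega)\di z&=g\,\omega z\quad(\omega\in\Sigma), & \omega\di f&=\omega f\quad(\omega\in\Sigma^{N-1}).
\end{align*}
The products in the opposite order are determined by symmetry, and all others are zero. (For $\eps=1$, the first two rules with $\dim U=1$ give the algebra used in \cite[Lemma~4.1]{Mas}.)

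We have $R^2\subset I$ and $I\circ R=I\di I=0$. On elements of $U\oplus\kk f$ and of $I$, the polynomial $J$ vanishes unless exactly one argument is in $I$. In that case it is given by \eqref{eq:J}, and takes values in $\Sigma^{N-1}f\subset\Ann R$. So \eqref{eq:D} holds in $R$. For $n<N$, the value of $X_n$ is the product in $\Sigma$ of the $U$-components of its arguments, and for $n>N$ it is zero. Therefore $R\in\fD_N$.

Evaluate $\calO(N)$ on arguments from $U\oplus\kk f$. All permutations of $Y_N$ vanish. The $N$ permutations of $X_N$ that correspond to the choices of the last variable are linearly independent, as one sees by substituting $f$ for one variable and independent elements of $U$ for the others. Hence the quotient of $\calO(N)$ by the submodule generated by $Y_N$ is $V_N\oplus V_{N-1,1}$.

Next, evaluate $Y_n$, $n\ge3$, on arguments from $U\oplus g\Sigma$. On that space $J=0$, so the resulting function is $\eps$-symmetric in $x_3,\ldots,x_n$, and its cyclic sum over $x_1,x_2,x_3$ vanishes. As in the previous proof, it generates a quotient of $V_{n-1,1}$. It is nonzero, because $Y_n(g,z_2,\ldots,z_n)=g\,z_2\cdots z_n$. So the submodule of $\calO(n)$ generated by $Y_n$ contains $V_{n-1,1}$. For $n=N$, this gives the second copy.

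For $n=3$, we see that $V_{2,1}$ occurs in $\calO(3)$. By \eqref{eq:D} and \eqref{eq:Dn}, of the four products in \eqref{eq:normal} only $(x\di y)\di z$ has a component in it. Lemma~\ref{lm:types} now gives the type of $\fD_N$. The variety $\fD$ has the same identities of degree three.
\end{proof}

\begin{theorem}\label{th:unbounded}
Let $\fX$ be $\fL$ or $\fJ$. For each $N\ge4$, there is a variety of type $\fX$ that is distributive in every degree other than $N$, but not in degree $N$. Moreover, there is a distributive variety of type $\fX$ that is not contained in any finitely based distributive variety.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:upper} and~\ref{prop:lower}, the first claim holds for $\fD_N$. Any finite set of identities of $\fD$ follows from finitely many of its defining identities, and so holds in $\fD_N$ for large $N$. Hence a finitely based variety containing $\fD$ contains some $\fD_N$, and is not distributive.
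\end{proof}

\appendix

\section{The case of nonzero $p$ and $q$: technical lemmas}

In this appendix $p,q\ne0$, and the vectors $s,a,p,q$ are not all proportional to the same basis vector.

\subsection{Proof of Lemma~\ref{lm:decomposable}}\label{app:decomposable}

We begin with an auxiliary statement.

\begin{lemma}\label{lm:aux}
Suppose that $s\nparallel a$, and that each of $p,q$ is proportional to $s$ or to $a$.
\begin{enumerate}
\item If $p\parallel s$, then $\sA=\sQ=0$ for $u\in F\cdot F$. Hence $W^1_-=0$ and $m([F,F],F\cdot F)=0$.
\item If $q\parallel a$, then $\sS=\sP=0$ for $u\in[F,F]$. Hence $W^2_+=0$ and $m(F\cdot F,[F,F])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element $u\in F\cdot F$ has direction $s$, so $s_2\,u\cdot z=s_1[u,z]$. Apply $m(-,t)$ and take the part that is skew-symmetric in $z,t$. Using \eqref{eq:four} and the inclusion $m([z,t],u)\in\sigma s\otimes F$, we get
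\[
s_2p\,\sQ=s_1(a\,\sA+q\,\sQ),\qquad a\,\sA-2q\,\sQ\in\sigma s\otimes F.
\]
Suppose that $q\parallel s$. The equation gives $s_1\sA=0$ and $(s_2p-s_1q)\sQ=0$. If $s_1s_2=0$, then $\sQ=0$, and the inclusion gives $\sA=0$. If $s_1s_2\ne0$, then $\sA=0$, and the inclusion gives $\sQ=0$.

Suppose that $q\parallel a$. Then both sides of the equation vanish, which suffices if $s_1s_2\ne0$. If $s_1s_2=0$, the inclusion gives $a\,\sA=2q\,\sQ$. So $s_1\sQ=s_2\sQ=0$, and again $\sQ=\sA=0$.

(2) An element $u\in[F,F]$ has direction $a$. Taking symmetric parts this time, we get
\[
a_2(s\,\sS+p\,\sP)=-3a_1q\,\sP,\qquad s\,\sS-2p\,\sP\in\sigma a\otimes F.
\]
Suppose that $p\parallel a$. The equation gives $a_2\sS=0$ and $(a_2p+3a_1q)\sP=0$. If $a_1a_2=0$, then $\sP=0$, and the inclusion gives $\sS=0$. If $a_1a_2\ne0$, then $\sS=0$, and the inclusion gives $\sP=0$.

Suppose that $p\parallel s$. Then both sides of the equation vanish, which suffices if $a_1a_2\ne0$. If $a_1a_2=0$, the inclusion gives $s\,\sS=2p\,\sP$. So $a_1\sP=a_2\sP=0$, and $\sP=\sS=0$.
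\end{proof}

Put $r_+=e_1\otimes p-e_2\otimes q$ and $r_-=e_1\otimes p+3e_2\otimes q$. No two of the tensors $r_+,r_-,w_+,w_-$ are proportional. If $m(z\cdot t,u)=0$, then $s\,\sS=2p\,\sP$, and the part of \eqref{eq:M} symmetric in $z,t$ is $3r_+\sP$. If $m([z,t],u)=0$, then $a\,\sA=2q\,\sQ$, and the skew-symmetric part is $r_-\sQ$. We now consider five cases.
\begin{itemize}
\item Let $p\nparallel s$ and $q\nparallel a$. Then $e_1\otimes s$, $e_1\otimes p$, $e_2\otimes q$, $e_2\otimes a$ form a basis of $E\otimes E$, and $W_+\cap W_-=0$.
\item Let $p\parallel s$ and $q\nparallel a$. Then $W_+=\langle e_1\otimes p,e_2\otimes q\rangle$ and $W_+\cap W_-=\langle w_-\rangle$. The tensor $w_-$ has the form $v\otimes v'$ only if $p\parallel q$. In that case, Lemma~\ref{lm:aux}(1) gives $W^1_-=0$ and $W^2_+\subset\langle r_+\rangle$, so both intersections $W^j_+\cap W^j_-$ are zero.
\item Let $p\nparallel s$ and $q\parallel a$. Then $W_-=\langle e_1\otimes p,e_2\otimes q\rangle$ and $W_+\cap W_-=\langle w_+\rangle$. Again we may assume that $p\parallel q$. Lemma~\ref{lm:aux}(2) gives $W^2_+=0$ and $W^1_-\subset\langle r_-\rangle$, so both intersections are zero.
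\item Let $p\parallel s$, $q\parallel a$ and $s\nparallel a$. Then Lemma~\ref{lm:aux} gives $W^1_-=W^2_+=0$.
\item Let all four vectors be proportional. Then $s_1s_2\ne0$, and all elements of $F^2$ have direction $s$. Hence $m(F^2,F^2)\subset(s\otimes F)\cap(\sigma s\otimes F)=0$. So $W^j_\pm\subset\langle r_\pm\rangle$ for $j=1,2$, and both intersections are zero. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lm:staircase}}\label{app:staircase}

Suppose that $\eta=\eta_{(2,1),(2,2)}$ and $\eta'=\eta_{(2,1),(3,1)}$ are both nonzero; in particular, $\sT\ne0$. Put $f=f_{(2,2)}$. By \eqref{eq:paths} and \eqref{eq:start},
\[
f(M(x_1\cdot x_2,x_3,x_4))=p\otimes\eta\otimes\xi_+,\qquad f(M([x_1,x_2],x_3,x_4))=q\otimes\eta\otimes\xi_-,
\]
where $\xi_+,\xi_-$ is a basis of $V_{2,2}$ such that both $(12)$ and $(34)$ act on $\xi_\pm$ by $\pm1$.

Take $(u,z,t)=(x_1\cdot x_2,x_3,x_4)$. The behaviour under $(12)$ and $(34)$ forces $f(\sA)=f(\sQ)=0$, $f(\sS)=\alpha\xi_+$ and $f(\sP)=\beta\xi_+$ for some scalars $\alpha,\beta$. By \eqref{eq:M},
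\begin{equation}\label{eq:22a}
p_1\eta=\alpha s+\beta p,\qquad p_2\eta=-3\beta q.
\end{equation}
For $u=[x_1,x_2]$, we similarly have $f(\sS)=f(\sP)=0$, $f(\sA)=\gamma\xi_-$ and $f(\sQ)=\delta\xi_-$, whence
\begin{equation}\label{eq:22b}
q_1\eta=\delta p,\qquad q_2\eta=\gamma a+\delta q.
\end{equation}
The permutation $(13)(24)$ acts trivially on $V_{2,2}$, and it reverses the signs of $[x_3\cdot x_4,x_1\cdot x_2]$ and $[[x_3,x_4],[x_1,x_2]]$. So $f$ vanishes on these two elements. By \eqref{eq:four}, this means that $\alpha s_2=2\beta p_2$ and $\gamma a_2=2\delta q_2$. Writing $\eta=(\eta_1,\eta_2)$, we deduce that
\begin{equation}\label{eq:22c}
p_1\eta_2=3\beta p_2,\qquad q_2\eta_2=3\delta q_2.
\end{equation}

Suppose that $\eta_2\ne0$. Rescaling $\eta,\alpha,\beta,\gamma,\delta$ together, we may assume that $\eta_2=3$. Then \eqref{eq:22a} and \eqref{eq:22c} give $p_2=-\beta q_2$ and $p_1=-\beta^2q_2$. Since $p\ne0$, we have $\beta q_2\ne0$. So $\delta=1$ by \eqref{eq:22c}, and $q_1=-\beta q_2/3$ by \eqref{eq:22b}. The first coordinate of $p_2\eta=-3\beta q$ now gives $\eta_1=-\beta$, while that of $q_1\eta=\delta p$ gives $\eta_1=3\beta$. This contradicts $\beta\ne0$.

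Thus $\eta\parallel e_1$. Then $\beta p_2=0$ and $p_2\eta=-3\beta q$, so $\beta=p_2=0$. By \eqref{eq:22a}, $s\parallel p\parallel e_1$. Consequently,
\[
W_+=\langle e_1\otimes e_1,\,e_2\otimes q\rangle,\qquad W_++W_-\subset\langle e_1\otimes e_1\rangle+e_2\otimes E.
\]
In $f_{(3,1)}(\Gamma_4)$, the coefficients of the two tableaux passing through $(2,1)$ are nonzero multiples of $e_1\otimes p\otimes\eta'$ and $e_2\otimes q\otimes\eta'$. By \eqref{eq:M}, $p\otimes\eta'\in W_++W_-$, so $\eta'\parallel e_1$. In the second tableau, $3$ and $4$ are in the same row, so $q\otimes\eta'\in W_+$. Hence $q_2\eta'$ is a multiple of $q$, which forces $q_2=0$. Now \eqref{eq:22b} gives $\delta\ne0$ and $a\parallel q\parallel e_1$. All four vectors are proportional to $e_1$, contrary to our assumption. \qed

\section{A mock-Lie algebra}\label{app:mock}

\begin{proposition}
The variety $\fJ$ is not distributive in degree seven.
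\end{proposition}

\begin{proof}
We use the familiar device of taking coefficients in an exterior algebra. Let $\Lambda=\Lambda(U)$, and consider the space
\[
U\oplus\Lambda f\oplus\Lambda g\oplus\bigoplus_{i,j\ge0}\Lambda h_{i,j}.
\]
For $z\in U$, $\alpha\in\Lambda^iU$, $\beta\in\Lambda^jU$ and $\omega\in\Lambda$, define a commutative product by
\begin{gather*}
(\alpha f)z=(\alpha\wedge z)f,\qquad (\beta g)z=(\beta\wedge z)g,\qquad (\alpha f)(\beta g)=(\alpha\wedge\beta)h_{i,j},\\
(\omega h_{i,j})z=-(\omega\wedge z)\bigl((-1)^jh_{i+1,j}+h_{i,j+1}\bigr),
\end{gather*}
with all other products equal to zero. The operators of multiplication by elements of $U$ anticommute, so the Jacobi identity holds whenever two arguments are in $U$. For the triple $(\alpha f,\beta g,z)$, it holds by the last rule. For all remaining kinds of triples, each of its terms is zero. So this is a mock-Lie algebra.

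For $0\le i\le5$, consider the product $(xz_1\cdots z_i)(yz_{i+1}\cdots z_5)$ of two left-normed monomials, and skew-symmetrize it in $z_1,\ldots,z_5$. At $x=f$, $y=g$ and independent $z_1,\ldots,z_5\in U$, the result is a nonzero multiple of $(z_1\wedge\cdots\wedge z_5)h_{i,5-i}$. Hence the elements of $\calO(7)$ that are skew-symmetric in five given variables form a space of dimension at least six. By Frobenius reciprocity and the branching rule, this dimension equals
\[
m_{1^7}+2m_{2,1^5}+m_{2,2,1^3}+m_{3,1^4},
\]
where $m_\lambda$ is the multiplicity of $V_\lambda$ in $\calO(7)$. So one of these multiplicities is at least two.
\end{proof}

\end{document}
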